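\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\des}{\operatorname{des}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Total positivity of Eulerian elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_j$ be the sum of the permutations in $S_n$ with $j$ descents. We prove that for all sufficiently large $n$, every minor of the Toeplitz matrix $[E_{j-i}]$ is a nonnegative combination of permutations. This establishes a Schur positivity conjecture of Siegl for large $n$, and we reduce the rest of it to finitely many determinants.
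\end{abstract}

\maketitle

\section{Introduction}

The \emph{Eulerian elements}
$$E_j:=\sum_{\pi\in S_n,\ \des\pi=j}\pi\ \in\ \mathbb{Q}S_n$$
span a commutative subalgebra of the group algebra, which appeared in the study of Hochschild homology \cite{gs,loday}. The same algebra governs riffle shuffles \cite{bd}, carries in addition \cite{holte} and Foulkes characters \cite{df}. The generating function $E(z):=\sum_jE_jz^j$ is a lift of the Eulerian polynomial $A_n(z)$ to $\mathbb{Q}S_n$.

Since $A_n(z)$ has only real roots, its Toeplitz matrix is totally nonnegative \cite{asw}, or equivalently, $\prod_iA_n(x_i)$ is Schur positive \cite{stanley}. Siegl \cite[Sec.~6]{siegl} recently conjectured that the lift $\prod_iE(x_i)$ is Schur positive as well. This means that for every $\tau\in S_n$ and every $N$, the enumerator of factorizations
\begin{equation}\label{fact}
\sum_{\pi_1\cdots\pi_N=\tau}x_1^{\des\pi_1}\cdots x_N^{\des\pi_N}
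\end{equation}
is a Schur positive polynomial. Real-rootedness does not explain this: under every character of the Eulerian algebra except the trivial one, $E(z)$ has the positive root $z=1$.

In this paper, we prove the conjecture for all large $n$, with no restriction on the number of variables or on the degree.

\begin{theorem}[Total positivity]\label{main}
There is an absolute constant $n_0$ such that for $n\ge n_0$, every minor of the matrix $[E_{j-i}]_{i,j\ge0}$ is a nonnegative integer combination of permutations. Equivalently, the polynomials \eqref{fact} are Schur positive for all $\tau\in S_n$ and all $N$.
\end{theorem}

For $N=2$ the polynomials \eqref{fact} are the two-sided Eulerian polynomials and their twists by $\tau$. Their Schur positivity follows from the $\gamma$-positivity conjectured by Gessel, see \cite{branden,visontai}, and proved by Lin \cite{lin}. To our knowledge, no case with $N\ge3$ was known for general $n$.

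Theorem~\ref{main} falls short of the full conjecture. We have not computed $n_0$, and the value given by our proof would be very large. For each smaller $n$ we show that at most finitely many determinants remain undecided (Theorem~\ref{finite}). We also give a positive formula for all ribbon minors, valid for every $n$ (Theorem~\ref{ribbon}), and apply Theorem~\ref{main} to tensor products of Foulkes characters (Corollary~\ref{foulkes}).

The usual proofs of such statements switch the tails of intersecting lattice paths, but this operation does not respect the product $\pi_1\cdots\pi_N$. We instead work with inequalities in the Eulerian algebra. For most shapes the trivial character dominates the Jacobi--Trudi determinant. For the others, the determinant almost factors into blocks of order at most four. See Sec.~\ref{proof} for details.

\section{Preliminaries}

We use standard notation for partitions and symmetric functions \cite{macdonald}, and standard facts on majorization \cite{moa}. Set $E_j=0$ for $j\notin[0,n-1]$, and $E_\nu:=\prod_iE_{\nu_i}$ for an integer vector $\nu$. We write $X\le Y$ if $Y-X$ is a nonnegative combination of permutations. Such inequalities can be multiplied by nonnegative elements. The element $w:=E_{n-1}$ is the longest permutation, and $wE_j=E_{n-1-j}$.

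\begin{definition}
For a partition $\lambda$ with $N$ parts, let $D_\lambda:=\det[E_{\lambda_i-i+j}]_{1\le i,j\le N}$.
\end{definition}

It will be convenient to count runs instead of descents. Put $G_m:=E_{m-1}$, and let $[\kappa]X$ be the coefficient of $G_\kappa$ in $X$, where $1\le\kappa\le n$. The \emph{shuffle elements} are
$$b_m:=\sum_{\kappa=1}^n\Omega_\kappa(m)\,G_\kappa\quad(m\ge0),\qquad
\Omega_\kappa(m):=\binom{m+n-\kappa}{n}=\frac1{n!}\prod_{c=1-\kappa}^{n-\kappa}(m+c).$$
Note that $b_0\le b_1\le b_2\le\cdots$, and that $\Omega_\kappa(m)=0$ for integers $0\le m<\kappa$. We have
\begin{equation}\label{shuffle}
b_mb_{m'}=b_{mm'},\qquad E(z)=(1-z)^{n+1}\sum_{m\ge1}b_mz^{m-1}.
\end{equation}
The first identity is classical \cite{loday,bd}, and the second follows from the definition. Write $b_m=\sum_{r=1}^nm^r\varepsilon_r$. By \eqref{shuffle}, the $\varepsilon_r$ form a basis of orthogonal idempotents of the span of the $E_j$. So this algebra has characters $\chi_1,\dots,\chi_n$ with $\chi_r(b_m)=m^r$, and
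\begin{equation}\label{spec}
\chi_r(E(z))=(1-z)^{n-r}A_r(z),\qquad [\kappa]X=\sum_{r=1}^n\chi_r(X)\cdot[m^r]\,\Omega_\kappa(m).
\end{equation}

\begin{lemma}\label{compare}
The following properties hold:

(i) $0\le G_m\le b_m$ for $m\ge0$. If $m_1,\dots,m_s\in[1,n]$ have product $R$, then
$$b_R-(n+1)\sum_ib_{R-R/m_i}\ \le\ G_{m_1}\cdots G_{m_s}\ \le\ b_R.$$

(ii) For $1\le m\le n$ and $R\ge1$ we have $[\kappa]\,G_mb_R=[x^{mR-\kappa}](1+x+\dots+x^{R-1})^{n+1}$.
\end{lemma}
\begin{proof}
(i) Since $\binom{n+d}{n}\le(n+1)\binom{n+d-1}{n}$ for $d\ge1$, we have $0\le b_m-G_m\le(n+1)b_{m-1}$ for $m\in[1,n]$. Replace the factors $G_{m_i}$ by $b_{m_i}$ one at a time.

(ii) This is Holte's carries matrix \cite{holte}. By \eqref{shuffle}, the left-hand side equals $\sum_{l<m}(-1)^l\binom{n+1}{l}\Omega_\kappa((m-l)R)$, which is $[x^{mR-\kappa}](1-x^R)^{n+1}(1-x)^{-n-1}$.
\end{proof}

We recall some facts on Eulerian polynomials, see \cite{petersen}. We have
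$$A_r(z)=\sum_kA(r,k)z^k=\prod_{i=1}^{r-1}(1+\xi_{r,i}z),\qquad A_{r+1}=(1+rz)A_r+z(1-z)A_r',$$
where $\xi_{r+1,i}>\xi_{r,i}>\xi_{r+1,i+1}>0$ and $\xi_{r,i}\,\xi_{r,r-i}=1$. Worpitzky's identity $m^n=\sum_\kappa\Omega_\kappa(m)A(n,\kappa-1)$ gives $A(n,k)\le(k+1)^n$, and $A(n,k)\sim(k+1)^n$ for fixed $k$. Together with unimodality, it also gives
\begin{equation}\label{lowerA}
(k+1)^n\le\binom{n+k+1}{n+1}A(n,k)\le4^nA(n,k)\qquad\text{for }k\le(n-1)/2.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Straight shape version}
By the dual Cauchy identity, $\prod_iE(x_i)=\sum_\lambda D_\lambda s_\lambda(\mathbf{x})$. Every nonzero minor of $[E_{j-i}]$ is the image of a skew Schur function under $e_j\mapsto E_j$. By the Littlewood--Richardson rule it is a sum of determinants $D_\lambda$. So both statements in Theorem~\ref{main} say that $D_\lambda\ge0$ for all $\lambda$.

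If $\lambda_1\ge n$, then $D_\lambda=0$. If $\lambda_1=n-1$, then $D_\lambda=wD_{(\lambda_2,\lambda_3,\dots)}$. It is therefore enough to consider \emph{reduced} partitions, whose parts $\lambda_1,\dots,\lambda_N$ lie in $[1,n-2]$.

\begin{definition}[Sizes and weight]
Row $i$ of a reduced partition is \emph{upper} if $\lambda_i>(n-1)/2$, and \emph{lower} otherwise. Its \emph{size} is $m_i:=\min(\lambda_i+1,\,n-\lambda_i)$. The \emph{weight} of $\lambda$ is $M:=m_1\cdots m_N$.
\end{definition}

Note that $2\le m_i\le(n+1)/2$, so $N\le\log_2M$. The sizes form a unimodal sequence, and $E_\lambda=w^h\prod_iG_{m_i}$, where $h$ is the number of upper rows.

Throughout this section, \emph{large $n$} means that $n$ exceeds an absolute constant. All estimates are uniform in $\lambda$ and $\kappa$.

\subsection{Proof overview}
We begin with an inequality for two rows, which lets us bound each off-diagonal term of $D_\lambda$ by moving a single box of $\lambda$. We then distinguish three ranges of the weight. If $M\ge n^{2.1}$, the character $\chi_n$ dominates in \eqref{spec} (subsec.~\ref{heavysec}). If $M\le n^{0.7}$, the diagonal term dominates (subsec.~\ref{lightsec}). In the remaining range we cut $\lambda$ into blocks of at most four rows. The terms which mix different blocks are smaller than any power of $n$ relative to the diagonal term (subsec.~\ref{loosesec}), while each block loses only a fixed power of $n$ (subsec.~\ref{blocksec}).

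\subsection{Two rows}
The next lemma holds for every $n$. It is a consequence of Gessel's $\gamma$-positivity, and we follow Lin's inductive argument \cite{lin} to prove it in the form that we need.

\begin{lemma}\label{two}
For $a\ge b\ge1$ we have $E_{a+1}E_{b-1}\le\frac{b}{a+1}E_aE_b$.
\end{lemma}
\begin{proof}
Let $F_{n,\kappa}:=\sum_{a,b}([\kappa]E_aE_b)\,s^ax^{n-1-a}\,t^by^{n-1-b}$, and put
$$P=stxy,\qquad U=sy+tx,\qquad V=st+xy.$$
We claim that $F_{n,\kappa}$ is a nonnegative combination of monomials $P^iU^jV^l$. This is clear for $n=1$. Multiplication by $w$ shows that exchanging $s$ and $x$ turns $F_{n,\kappa}$ into $F_{n,n+1-\kappa}$. This exchange fixes $P$ and swaps $U$ with $V$, so we may assume that $\kappa<n$.

At $x=y=1$, \eqref{shuffle} gives
$$F_{n,\kappa}=(1-s)^{n+1}(1-t)^{n+1}\sum_{m,m'\ge1}\Omega_\kappa(mm')s^{m-1}t^{m'-1}.$$
Passing from $n-1$ to $n$ multiplies $\Omega_\kappa(mm')$ by $(mm'+n-\kappa)/n$. Since $(x-s)(y-t)=V-U$, we get
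$$nF_{n,\kappa}=(\partial_s+\partial_x)(\partial_t+\partial_y)(PF_{n-1,\kappa})+(n-\kappa)(V-U)F_{n-1,\kappa}.$$
By the chain rule, on polynomials in $P,U,V$ the operator $(\partial_s+\partial_x)(\partial_t+\partial_y)$ acts as
$$2\partial+(U+V)(\partial^2+\partial_P+P\partial_P^2)+(UV+4P)\,\partial\,\partial_P,\qquad\text{where }\partial=\partial_U+\partial_V.$$
Hence a monomial $P^iU^jV^l$ of $F_{n-1,\kappa}$ contributes only nonnegative terms, except possibly for $P^iU^{j+1}V^l$, whose coefficient is $(i+1)(i+l+1)-(n-\kappa)$.

If $P^iU^jV^l$ does occur, then $P^iU^lV^j$ occurs in $F_{n-1,n-\kappa}$. It contains a term of degrees $i$ in $s$ and $i+l$ in $t$, and by induction there is no cancellation. So in $S_{n-1}$ we have $[n-\kappa]\,G_{i+1}G_{i+l+1}>0$. Lemma~\ref{compare}~(i) now forces $(i+1)(i+l+1)\ge n-\kappa$, which proves the claim.

At $x=y=1$ it follows that $F_{n,\kappa}$ is a nonnegative combination of polynomials $(st)^d(s+t)^j$. In such a polynomial, the coefficients of $s^{a+1}t^{b-1}$ and $s^at^b$ are either both zero or have ratio $\frac{b-d}{a-d+1}\le\frac b{a+1}$.
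\end{proof}

In particular, $D_\lambda\ge0$ when $N\le2$. Also $E_\nu\le E_\lambda$ whenever the integer vector $\nu$ majorizes $\lambda$.

For $p<q$, let $\lambda^{pq}$ be obtained from $\lambda$ by moving one box from row $q$ to row $p$.

\begin{lemma}\label{cut}
Suppose $\sigma\in S_N$ does not preserve $\{1,\dots,i\}$. Then there are $p\le i<q$ such that $\prod_jE_{\lambda_j-j+\sigma(j)}\le E_{\lambda^{pq}}$.
\end{lemma}
\begin{proof}
Let $\nu$ be the decreasing rearrangement of $(\lambda_j-j+\sigma(j))_j$, and put $d_k=\sum_{j\le k}(\nu_j-\lambda_j)$. Then $d_k\ge\sum_{j\le k}(\sigma(j)-j)\ge0$, with $d_i>0$ and $d_0=d_N=0$. Let $[p,q-1]$ be the maximal interval containing $i$ on which $d_k>0$. If $p>1$, then $\lambda_{p-1}\ge\nu_{p-1}\ge\nu_p>\lambda_p$. Similarly, $\lambda_q>\lambda_{q+1}$ if $q<N$. So $\lambda^{pq}$ is a partition, and $\nu$ majorizes it.
\end{proof}

Let us record the effect of this move on sizes. For a pair $p<q$, put
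$$m=\min(m_p,m_q),\qquad m^*=\max(m_p,m_q).$$
Then
\begin{equation}\label{move}
E_{\lambda^{pq}}=w^h\,G_{m-1}\,G_{m^*\pm1}\prod_{i\ne p,q}G_{m_i}.
\end{equation}
The sign is $+$ if the two rows have the same type (both upper or both lower), and $-$ otherwise. In both cases
\begin{equation}\label{drop}
(m-1)(m^*\pm1)\le(1-\Delta_0)\,mm^*,\qquad\Delta_0:=\frac{m^*-m+1}{mm^*}\ge\frac1{m^2}\ge\frac1{mm^*}.
\end{equation}

\subsection{Large weight}\label{heavysec}
Put $L_r(k):=\sum_{i\le k}\max(\log\xi_{r,i},0)$, where the terms with $i\ge r$ are zero. Note that
\begin{equation}\label{upperL}
L_r(k)\le\max_{k'\le k}\log A(r,k')\le r\log(k+1).
\end{equation}

\begin{lemma}\label{roots}
For large $n$, all $1\le k\le(n-1)/2$ and all $1\le j<n$, we have:

(i) $L_n(k)-\log\binom{n-1}k\ge0.999\,n\log(k+1)$;

(ii) $L_n(k)-L_{n-j}(k)\ge0.99\,j\log(k+1)$.
\end{lemma}
\begin{proof}
Fix $k_0$ with $0.001\log k_0\ge\log16$.

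(i) We have $A(n,k)\le\binom{n-1}ke^{L_n(k)}$, so the left-hand side is at least $\log A(n,k)-2\log\binom{n-1}k$. For $k\ge k_0$ this is at least $n\log\frac{k+1}{16}$ by \eqref{lowerA}. For $k<k_0$ it is $n\log(k+1)-O(\log n)$.

(ii) For $j\ge n/10$ this follows from (i) and \eqref{upperL}. It remains to show that $L_{r+1}(k)-L_r(k)\ge0.99\log(k+1)$ for $0.9n\le r<n$.

First let $k<k_0$, and put $\Xi=\xi_{r,1}\cdots\xi_{r,k}$. From $\Xi\le A(r,k)\le r^k\Xi$ we get $\log\xi_{r,k}=r\log(1+1/k)+O(\log r)$. The same holds for $k+1$, so $\xi_{r,k+1}/\xi_{r,k}$ is exponentially small in $r$. Since $A(r,k)\le\Xi\,(1+r^k\xi_{r,k+1}/\xi_{r,k})$, it follows that $L_r(k)=r\log(k+1)+o(1)$, which is enough.

Now let $k\ge k_0$. Put $l=\min(k,\lfloor r/2\rfloor)\ge(k+1)/2$ and $z=1/\xi_{r,l}\le1$. The recurrence for $A_{r+1}$ gives
$$\frac{A_{r+1}(z)}{A_r(z)}=1+rz+(1-z)\sum_i\frac{z\xi_{r,i}}{1+z\xi_{r,i}}\ge rz+(1-z)\frac l2\ge\frac l2.$$
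On the other hand, by interlacing,
$$\frac{A_{r+1}(z)}{A_r(z)}=\prod_{i\le l}\frac{1+z\xi_{r+1,i}}{1+z\xi_{r,i}}\cdot(1+z\xi_{r+1,l+1})\cdot\prod_{i>l}\frac{1+z\xi_{r+1,i+1}}{1+z\xi_{r,i}}\le2\prod_{i\le l}\frac{\xi_{r+1,i}}{\xi_{r,i}}.$$
Interlacing also shows that $L_{r+1}(k)-L_r(k)$ is nondecreasing in $k$. Hence it is at least $\log\frac l4\ge\log\frac{k+1}8\ge0.99\log(k+1)$.
\end{proof}

\begin{proposition}\label{heavy}
For large $n$, if $M\ge n^{2.1}$ then $D_\lambda\ge0$.
\end{proposition}
\begin{proof}
For $t\in\mathbb{R}^{n-1}$ put $f(t)=s_{\lambda'}(e^{t_1},\dots,e^{t_{n-1}})$. This function is symmetric and log-convex, since it is a sum of exponentials. Let $t^{(r)}$ consist of the numbers $\log\xi_{r,i}$ and $n-r$ zeros. By \eqref{spec} and the dual Jacobi--Trudi identity,
$$\chi_r(D_\lambda)=s_{\lambda'}(\xi_{r,1},\dots,\xi_{r,r-1},-1,\dots,-1).$$
Hence $|\chi_r(D_\lambda)|\le f(t^{(r)})$ and $\chi_n(D_\lambda)=f(t^{(n)})>0$.

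The multiset of entries of $t^{(r)}$ is invariant under negation. So the sum of its $k$ largest entries is $L_r(\min(k,n-1-k))$. Put $\gamma=0.99j/n$. By Lemma~\ref{roots}~(ii) and \eqref{upperL}, the vector $(1-\gamma)t^{(n)}$ majorizes $t^{(n-j)}$. Therefore
$$f(t^{(n-j)})\le f\big((1-\gamma)t^{(n)}\big)\le f(t^{(n)})^{1-\gamma}f(0)^\gamma.$$
Counting tableaux column by column gives $f(0)\le\prod_i\binom{n-1}{m_i-1}$. The leading monomial gives $f(t^{(n)})\ge\prod_ie^{L_n(m_i-1)}$. So Lemma~\ref{roots}~(i) yields
$$|\chi_{n-j}(D_\lambda)|\le M^{-0.999n\gamma}\chi_n(D_\lambda)\le n^{-2.05j}\chi_n(D_\lambda).$$
The polynomial $n!\,\Omega_\kappa(m)$ is monic, and its coefficient of $m^{n-j}$ is at most $n^{2j}$ in absolute value. By \eqref{spec},
$$n!\,[\kappa]D_\lambda\ge\Big(1-\sum_{j\ge1}n^{-0.05j}\Big)\chi_n(D_\lambda)>0.\qedhere$$
\end{proof}

\subsection{Small weight}\label{lightsec}

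\begin{proposition}\label{light}
For large $n$, if $M\le n^{0.7}$ then $D_\lambda\ge0$.
\end{proposition}
\begin{proof}
We may assume that $N\ge3$. For an integer $R\ge\kappa$ we have $\Omega_\kappa(R-1)/\Omega_\kappa(R)=\frac{R-\kappa}{R+n-\kappa}\le\frac Rn$. Hence $b_{M-d}\le n^{-0.3d}b_M$ for $0\le d\le M$. Since $M/m_i\ge4$ and $N\le\log_2n$, Lemma~\ref{compare}~(i) gives
$$E_\lambda\ge\big(1-N(n+1)n^{-1.2}\big)w^hb_M\ge\tfrac12w^hb_M.$$
By Lemma~\ref{cut}, \eqref{move} and \eqref{drop}, every other term of the determinant is, up to sign, at most $w^hb_{M-d}$ with $d\ge M/(mm^*)\ge2^{N-2}$. Since $N!\le2^{2^N}$, these terms add up to at most $(16n^{-0.3})^{2^{N-2}}w^hb_M\le\frac12w^hb_M$.
\end{proof}

\subsection{Loose pairs}\label{loosesec}
Put $\eta:=\exp(-n^{0.03})$. The following estimate is our main tool in the remaining range.

\begin{lemma}\label{decay}
Let $n$ be large, $1\le\mu\le(n+1)/2$ and $1\le R'<R\le n^3$. Suppose that
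$$R'\le(1-\Delta)R\qquad\text{and}\qquad\Delta\cdot\min(n,\mu R)\ge n^{0.04}.$$
Suppose also that either $\mu'=\mu$, or $\mu'=\mu\pm1$ and $\Delta\mu\ge n^{0.04}$. Then $G_{\mu'}b_{R'}\le\eta\,G_\mu b_R$.
\end{lemma}
\begin{proof}
Fix $\kappa$, and let $\Phi=[\kappa]G_\mu b_R$, $\Phi'=[\kappa]G_{\mu'}b_{R'}$, $S=\mu R-\kappa$ and $S'=\mu'R'-\kappa$. The assumptions give $\mu'R'<\mu R$ and $(n+1-\mu')R'<(n+1-\mu)R$. So $S\le0$ implies $S'<0$, and $S\ge(n+1)(R-1)$ implies $S'>(n+1)(R'-1)$. In both cases $\Phi'=0$ by Lemma~\ref{compare}~(ii). Assume now that $0<S<(n+1)(R-1)$.

Define
$$\Lambda(t)=(n+1)\log\sum_{l=0}^{R-1}e^{-lt}+St,$$
and define $\tilde\Lambda$ in the same way from $R',S'$. Let $t\in\mathbb{R}$ be the point where $\Lambda$ attains its minimum. The coefficients of $(1+x+\dots+x^{R-1})^{n+1}$ are log-concave, so for a suitable $x>0$ its term of degree $S$ is the largest one. Therefore, with $t'=tR/R'$,
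$$\Phi\ge\frac{e^{\Lambda(t)}}{(n+1)R},\qquad\Phi'\le e^{\tilde\Lambda(t')}.$$

Put $u=tR$, $y=\mu/(n+1)\le\frac12$ and $\beta=\kappa/(n+1)$. For $t\ne0$ we have
$$\frac{\Lambda(t)}{n+1}=\log\frac{1-e^{-u}}{1-e^{-t}}+yu-\beta t.$$
Hence, with $\psi(t):=\frac t{e^t-1}+\beta t$,
\begin{equation}\label{diff}
\tilde\Lambda(t')-\Lambda(t)=(\mu'-\mu)u-(n+1)\int_1^{R/R'}\psi(vt)\frac{dv}v.
\end{equation}
Since $t$ is a critical point, $\psi(t)=\frac u{e^u-1}+yu$. Both formulas also hold for $t=0$, with $\psi(0)=1$.

Let $\rho(\tau)=\tau/(e^\tau-1)$. Then $\psi(t)=\rho(|t|)+\beta^*|t|$, where $\beta^*\in\{\beta,1-\beta\}$ depends on the sign of $t$. In particular $\beta^*\ge\frac1{n+1}$ and $\psi>0$. In the same way, the critical point equation gives $\psi(t)\ge y|u|$. So $H:=(n+1)\psi(t)$ satisfies $H\ge\mu|u|$. If $|t|\ge1$, then $H\ge\mu R$. If $|t|\le1$, then $H\ge n\rho(1)$. Thus
$$H\ge\tfrac12\min(n,\mu R),\qquad|u|\le H/\mu.$$

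Let $\delta=\Delta/\log n$, so that $1+\delta\le R/R'$. We claim that $\psi(vt)\ge e^{-2}\psi(t)$ for $1\le v\le1+\delta$. If $|t|\le2\log n$, this holds because $(\log\rho)'\ge-1$. If $|t|>2\log n$, then $\rho(|t|)\le\beta^*|t|$, and so $\psi(vt)\ge\beta^*|t|\ge\psi(t)/2$.

Consequently, the subtracted term in \eqref{diff} is at least $\delta H/10$. The first term is either zero or at most $H/\mu\le\delta H/20$. We obtain
$$\Phi'\le(n+1)R\,e^{-\delta H/20}\,\Phi\le(n+1)n^3\exp\Big(-\frac{n^{0.04}}{40\log n}\Big)\Phi\le\eta\,\Phi.\qedhere$$
\end{proof}

\begin{definition}[Loose pairs]
A pair of rows $p<q$, with sizes $m\le m^*$, is \emph{loose} if one of the following holds:

(a) $m\le n^{0.45}$, and at least three rows of $\lambda$ have size $\ge m$;

(b) $n^{0.45}<m\le n^{0.9}$, and either the two rows have different types or $m^*\ge2m$.
\end{definition}

\begin{lemma}\label{spread}
If the pair $(i,i+1)$ is loose, then so is every pair $(p,q)$ with $p\le i<q$.
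\end{lemma}
\begin{proof}
Let $(p,q)\ne(i,i+1)$ and $m=\min(m_p,m_q)$. By unimodality, all rows in $[p,q]$ have size $\ge m$, and there are at least three of them. So (a) holds if $m\le n^{0.45}$. Otherwise $(i,i+1)$ must satisfy (b), and hence $m\le n^{0.9}$. If rows $p$ and $q$ have the same type, then so do all rows between them, and the sizes are monotone on $[p,q]$. The ratio of $m_p$ and $m_q$ is then at least that of $m_i$ and $m_{i+1}$, so (b) holds.
\end{proof}

\begin{lemma}\label{loose}
Let $n$ be large and $n^{0.7}<M<n^{2.1}$. If the pair $(p,q)$ is loose, then $E_{\lambda^{pq}}\le2\eta E_\lambda$.
\end{lemma}
\begin{proof}
We will choose a set $J$ of rows containing $p$ and $q$, and mark at most one row in it. Let $\mu$ be the size of the marked row, with $\mu=1$ if there is none. Let $R$ be the product of the sizes of the unmarked rows in $J$. Denote by $\mu'$ and $R'$ the same quantities after the move \eqref{move}. We need two properties:

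(1) $\min(n,\mu R)/m_i\ge n^{0.04}$ for every unmarked $i\in J$;

(2) $\mu,R,\mu',R'$ satisfy the assumptions of Lemma~\ref{decay} for some $\Delta$.

By (1), Lemma~\ref{compare}~(i) and Lemma~\ref{decay}, we have
$$\prod_{i\in J}G_{m_i}\ge\big(1-N(n+1)\eta\big)G_\mu b_R\ge\tfrac12G_\mu b_R.$$
By (2), after the move this product is at most $G_{\mu'}b_{R'}\le\eta\,G_\mu b_R$. Multiplying by the remaining factors then proves the lemma. There are four cases.

\emph{Case 1: $m^*\ge n^{0.6}$ and $m^*\ge n^{0.05}m$.} Take $J=\{p,q\}$ and mark the row of size $m^*$. Then $R=m$ and $R'=m-1$, and we take $\Delta=1/m$. Both (1) and (2) follow from $\min(n/m,m^*)\ge n^{0.1}$ and $\Delta\mu\ge n^{0.05}$.

Outside Case 1, condition (b) implies $m^*<n^{0.95}$, and condition (a) implies $m^*<n^{0.6}$. In the remaining cases $\mu'=\mu$.

\emph{Case 2: (b) holds.} Take $J=\{p,q\}$ with no marked row, so $R=mm^*$. Property (1) follows from $\min(n/m^*,m)\ge n^{0.05}$. By \eqref{move} and (b) we can take $\Delta=1/(2m)$. Then $\Delta\min(n,R)=\frac12\min(n/m,m^*)\ge\frac12n^{0.1}$.

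\emph{Case 3: (a) holds, and some row has size $\mu\ge n^{0.6}$.} Mark this row and let $J$ consist of it together with $p,q$, so $R=mm^*$. Property (1) follows from $\min(n,\mu R)/m^*\ge n^{0.4}$. Take $\Delta=\Delta_0$. By \eqref{drop}, $\Delta\min(n,\mu R)\ge\min(n/m^2,\mu)\ge n^{0.1}$.

\emph{Case 4: (a) holds, and all sizes are less than $n^{0.6}$.} Let $J$ consist of all rows, none of them marked, so $R=M>n^{0.7}$. Then (1) is clear. Take $\Delta=1/m^2$. Since $m^3\le M$ by (a), we have $\Delta\min(n,M)\ge\min(n^{0.1},M^{1/3})\ge n^{0.1}$.
\end{proof}

\subsection{Blocks}\label{blocksec}
Cut $\lambda$ between rows $i$ and $i+1$ whenever the pair $(i,i+1)$ is loose. The resulting partitions are the \emph{blocks} of $\lambda$.

\begin{lemma}\label{blocks}
Let $M<n^{2.1}$. Then at most three blocks have more than one row. A block with more than two rows has three or four rows of the same type, and their sizes lie in $(n^{0.45},8n^{0.7}]$.
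\end{lemma}
\begin{proof}
Suppose that a pair $(i,i+1)$ is not loose and its smaller size is at most $n^{0.45}$. Then all other rows have strictly smaller sizes than these two. So there is at most one such pair. Its neighbouring pairs satisfy (a), and hence it forms a block by itself.

Every other block with more than one row consists of rows of size greater than $n^{0.45}$. There are at most four such rows in $\lambda$, so there are at most two such blocks.

Consider a block with at least three rows. No two of them have size greater than $n^{0.9}$, since $M<n^{2.25}$. As (b) fails, adjacent rows have the same type and their sizes differ by a factor less than $2$. The smallest size is at most $M^{1/3}<n^{0.7}$, and the claim follows.
\end{proof}

For these blocks we use a formula of Gross and Richards \cite{gr}, namely the ${}_1F_0$ case of their determinantal formula for hypergeometric functions of two matrix arguments. Let $a_1>\dots>a_K>c_1>\dots>c_K\ge0$, and let $A$ and $C$ be the corresponding diagonal matrices. Then for every integer $r\ge0$,
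\begin{equation}\label{gr}
\det\big[(a_i-c_j)^r\big]=\prod_{i<j}(a_i-a_j)(c_i-c_j)\cdot Q(r)\int_{U(K)}W(g)^{r-K+1}\,dg,
\end{equation}
where $W(g)=\det(A-gCg^*)$, $Q(r)=\prod_{j=1}^{K-1}\binom rj$, and $dg$ is the Haar probability measure.

\begin{lemma}\label{blockbound}
Let $n$ be large and $M<n^{2.1}$. Then $D_\nu\ge n^{-26}E_\nu$ for every block $\nu$ of $\lambda$.
\end{lemma}
\begin{proof}
This is trivial for one row. For two rows, Lemma~\ref{two} gives $D_\nu\ge E_\nu/n$. Let $\nu$ have $K\in\{3,4\}$ rows. Relabel their sizes as $m_1\ge\dots\ge m_K$, and put $R=m_1\cdots m_K$. If the rows are upper, we factor out $w^K$ and reverse the order of the rows and columns. In both cases it suffices to show that $\det[G_{m_i-i+j}]\ge n^{-26}b_R$.

We first replace $G$ by $b$. For $\sigma\in S_K$ put $R_\sigma=\prod_i(m_i-i+\sigma(i))$. We have $R_\sigma\le R$ by majorization. Apply Lemma~\ref{compare}~(i), and then Lemma~\ref{decay} with $\mu=\mu'=1$ and $\Delta=1/(m_1+3)$. This gives
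\begin{equation}\label{replace}
\det[G_{m_i-i+j}]\ \ge\ \sum_\sigma\sgn(\sigma)\,b_{R_\sigma}-96(n+1)\eta\,b_R.
\end{equation}

Fix $\kappa$, and take $a_i=m_i+K-i$ and $c_j=K-j$ in \eqref{gr}. Let $\theta=W\frac d{dW}$. By linearity,
$$\sum_\sigma\sgn(\sigma)\,\Omega_\kappa(R_\sigma)=\prod_{i<j}(a_i-a_j)(c_i-c_j)\int_{U(K)}W^{1-K}\big(Q(\theta)\Omega_\kappa\big)(W)\,dg.$$
The product in front is at least $1$. Since $A-C=\operatorname{diag}(m_i)$ and $\|C-gCg^*\|\le3$, we have $n^{1.3}\le W\le n^3$ for all $g$. In this range,
$$\theta\log\Omega_\kappa=\sum_c\frac W{W+c}=(1+o(1))\,n,\qquad\theta^j\log\Omega_\kappa=O(n^2/W)=o(n)\quad(2\le j\le6).$$
So $\theta^j\Omega_\kappa=(1+o(1))n^j\Omega_\kappa$ for $j\le6$. The polynomial $Q$ has degree $3$ or $6$ and positive leading coefficient. Hence $Q(\theta)\Omega_\kappa\ge\Omega_\kappa>0$ on the whole domain of integration.

Now restrict the integral to the set $\|g-I\|\le1/n$, whose measure is at least a constant times $n^{-16}$. There $W\ge\prod_i(m_i-6/n)\ge(1-1/n)R$, and so
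$$\Omega_\kappa(W)\ge(1-2/n)^n\,\Omega_\kappa(R)\ge\tfrac1{10}\Omega_\kappa(R).$$
Since $W^{1-K}\ge n^{-9}$, the alternating sum in \eqref{replace} is at least a constant times $n^{-25}b_R$. The lemma follows.
\end{proof}

\subsection{Final step: the product of blocks}
Let $n$ be large and $\lambda$ be reduced. By Propositions~\ref{heavy} and~\ref{light} we may assume that $n^{0.7}<M<n^{2.1}$. In particular, $N\le2.1\log_2n$.

Expand $D_\lambda$ as a sum over $\sigma\in S_N$. The permutations which preserve every block contribute the product of the determinants of the blocks. By Lemmas~\ref{blocks} and~\ref{blockbound}, this product is at least $n^{-78}E_\lambda$.

Any other $\sigma$ fails to preserve $\{1,\dots,i\}$ for some loose pair $(i,i+1)$. By Lemmas~\ref{cut}, \ref{spread} and~\ref{loose}, its term is, up to sign, at most $2\eta E_\lambda$. Therefore
$$D_\lambda\ge\big(n^{-78}-2\eta\,N!\big)E_\lambda\ge0,$$
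because $N!\le\exp(O(\log^2n))$. This completes the proof of Theorem~\ref{main}. \qed

\section{Results for every $n$}

\begin{theorem}\label{finite}
For each $n$, we have $D_\lambda\ge0$ for all but finitely many reduced partitions $\lambda$. Consequently, there are at most finitely many pairs $(n,\lambda)$ with $\lambda$ reduced for which $D_\lambda\ge0$ fails.
\end{theorem}
\begin{proof}
Fix $n\ge3$, and keep the notation from the proof of Proposition~\ref{heavy}. By interlacing, there is $\epsilon>0$ such that $L_r(k)\le L_n(k)-\epsilon$ for all $r<n$ and $1\le k\le(n-1)/2$. The leading monomial of $f(t^{(r)})$ is its largest one, so
$$f(t^{(r)})\le f(0)\prod_ie^{L_r(m_i-1)}\le f(0)\,e^{-\epsilon N}f(t^{(n)}).$$
Counting Gelfand--Tsetlin patterns gives $f(0)\le(N+1)^{n^2}$. Hence $\chi_r(D_\lambda)/\chi_n(D_\lambda)\to0$ as $N\to\infty$, uniformly in $\lambda$. By \eqref{spec}, $D_\lambda\ge0$ for large $N$. There are only finitely many reduced partitions with a given number of rows, which proves the first claim. The second then follows from Theorem~\ref{main}.
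\end{proof}

\subsection{Ribbon case}
For a composition $\alpha=(\alpha_1,\dots,\alpha_N)$, the \emph{ribbon minor} $D^\alpha$ is the determinant of the matrix with entries $E_{\alpha_i+\dots+\alpha_j}$ for $j\ge i$, entries $1$ for $j=i-1$, and zeros elsewhere.

Let $\mathcal{G}\subset S_n$ be the set of permutations $g$ with exactly one descent, whose position we denote by $d(g)$. For $g,g'\in\mathcal{G}$ and $d=d(g)$, write $g\prec g'$ if $d<d(g')$, the permutation $g'$ fixes $1,\dots,d$, and $g(d)>g(g'(d+1))$.

\begin{theorem}\label{ribbon}
For every $n$ and $\alpha$ we have
$$D^\alpha=\sum g_1g_2\cdots g_{|\alpha|}.$$
The sum is over all words in $\mathcal{G}$ such that, for $1\le i<|\alpha|$, the relation $g_i\prec g_{i+1}$ fails exactly when $i$ is a partial sum of $\alpha$.
\end{theorem}
\begin{proof}
We first show that $E_k=\sum_{g_1\prec\dots\prec g_k}g_1\cdots g_k$. Take such a chain, and put $d_i=d(g_i)$ and $d_0=0$. By induction, $g_1\cdots g_i$ is increasing on $(d_i,n]$. Also, $g_i$ permutes $(d_{i-1},n]$, and the later factors fix $1,\dots,d_i$. So $\pi=g_1\cdots g_k$ is increasing on each interval $(d_{i-1},d_i]$ and on $(d_k,n]$. It has a descent at $d_k$. For $i<k$, it has a descent at $d_i$ precisely because $g_i(d_i)>g_i(g_{i+1}(d_i+1))$.

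Conversely, let $\pi$ have descents $d_1<\dots<d_k$. Then $g_1$ must agree with $\pi$ on $[1,d_1]$ and increase afterwards. This permutation lies in $\mathcal{G}$, and $g_1^{-1}\pi$ fixes $1,\dots,d_1$ and has descents $d_2,\dots,d_k$. By induction we obtain a unique factorization. The descents of $\pi$ give the required inequalities, as above.

Finally, $D^\alpha=\sum_\beta(-1)^{N-\ell(\beta)}E_\beta$, where $\beta$ runs over the coarsenings of $\alpha$. The formula follows by inclusion--exclusion.
\end{proof}

\section{Foulkes characters}

The \emph{Foulkes character} $\varphi_j$ of $S_n$ corresponds to the sum of all ribbon Schur functions with $n$ boxes and $j+1$ rows \cite{foulkes}. On a permutation with $r$ cycles, $\sum_j\varphi_jz^j$ takes the value $(1-z)^{n-r}A_r(z)$, see \cite{df}.

\begin{corollary}\label{foulkes}
Let $n\ge n_0$. Every minor of $[\varphi_{j-i}]$, computed with the tensor product of characters of $S_n$, is a nonnegative integer combination of Foulkes characters. In particular, it is the character of a representation.
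\end{corollary}
\begin{proof}
Send $X$ to the class function whose value on permutations with $r$ cycles is $\chi_r(X)$. This is an algebra homomorphism, and by \eqref{spec} it sends $E_j$ to $\varphi_j$. Now apply Theorem~\ref{main}.
\end{proof}

Thus the polynomial $\sum_j\varphi_jz^j$ is equivariantly real-rooted in the sense of Gedeon, Proudfoot and Young \cite{gpy}.

\begin{remark}
It would be interesting to extend Theorem~\ref{ribbon} to all shapes. Such a formula would remove the restriction $n\ge n_0$.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{two} shows that for $N=2$ the polynomials \eqref{fact} are $e$-positive. Is this true for all $N$?
\end{remark}

\end{document}
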